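\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\eps}{\epsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\torus}{\mathbf{T}}
\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\PR}{PR}

\begin{document}

\title[Biased multilinear maps by elimination]{A short proof of the structure theorem for biased multilinear maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eberhard showed that a multilinear map from a product of finite abelian groups to $\R/\Z$ with bias at least $\eps$ is a sum of boundedly many maps, each factoring through multiplication in $\Z/q\Z$ for a bounded prime power $q$. His proof rests on the inverse theorem for analytic rank over prime fields. We give a short proof of the whole statement, including the field case, that uses nothing deeper than the classification of finite abelian groups. The main step is an identity which removes one equation from a multilinear variety at the cost of a single product.
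\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $A_1, \dots, A_k$ be finite abelian groups and let $\torus = \R/\Z$. Write $[k] = \{1, \dots, k\}$, and for $I \subseteq [k]$ put
\[
  A_I = \prod_{i \in I} A_i, \qquad x_I = (x_i)_{i \in I}, \qquad I^c = [k] \setminus I.
\]
A map $\phi : A_{[k]} \to \torus$ is \emph{multilinear} if it is a homomorphism in each variable, and its \emph{bias} is the uniform average
\[
  \bias(\phi) = \E_{x \in A_{[k]}} \exp(2 \pi i \phi(x)).
\]
A nonzero homomorphism has bias zero, so the case $k = 1$ of everything below is trivial, and we assume $k \geq 2$.

The basic example comes from a multilinear form $f : V_{[k]} \to \F_p$ on finite vector spaces over a prime field. We write $\bias(f)$ for the bias of $f/p \bmod 1$. The \emph{analytic rank} of $f$ is $-\log_p \bias(f)$ \cite{GW}. Its \emph{partition rank} $\PR(f)$ is the least number of products $\alpha(x_I)\beta(x_{I^c})$, with $\alpha, \beta$ multilinear and $\emptyset \neq I \subsetneq [k]$, that add up to $f$ \cite{Nas}. Large bias forces small partition rank.

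\begin{theorem}\label{thm:field}
Let $V_1, \dots, V_k$ be finite $\F_p$-vector spaces and let $f : V_{[k]} \to \F_p$ be multilinear, with $\bias(f) \geq \eps > 0$. Then
\[
  \PR(f) \leq C_k (1 + \log \eps^{-1})^{D_k},
\]
where $C_k$ and $D_k$ depend only on $k$.
\end{theorem}

The qualitative statement comes from work of Green and Tao \cite{GT}, Kaufman and Lovett \cite{KL}, and Bhowmick and Lovett \cite{BL}, which relies on regularizing systems of polynomials. Polynomial bounds are due to Janzer \cite{Jan} and Mili\'cevi\'c \cite{Mil}. Cohen and Moshkovitz \cite{CM} bounded partition rank linearly in analytic rank over large fields, and Moshkovitz and Zhu \cite{MZ1} came within a logarithmic factor of this over all finite fields. Chen and Ye \cite{CY} have recently removed that factor, building on \cite{Mil2} and \cite{MZ2}.

Eberhard \cite{Eb} extended the qualitative statement to all finite abelian groups. For a prime power $q$, define $m_q : (\Z/q\Z)^2 \to \torus$ by $m_q(s, t) = st/q \bmod 1$. A map $A_{[k]} \to \torus$ \emph{factors through $m_q$} if it equals
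\[
  m_q(\alpha(x_I), \beta(x_{I^c}))
\]
for some $\emptyset \neq I \subsetneq [k]$ and multilinear maps $\alpha : A_I \to \Z/q\Z$ and $\beta : A_{I^c} \to \Z/q\Z$.

\begin{theorem}[{\cite[Theorem~1.2]{Eb}}]\label{thm:main}
Let $A_1, \dots, A_k$ be finite abelian groups and let $\phi : A_{[k]} \to \torus$ be multilinear, with $\bias(\phi) \geq \eps > 0$. Then $\phi$ is a sum of $O_{\eps,k}(1)$ maps, each of which factors through $m_q$ for some prime power $q \leq (k/\eps)^{k-1}$.
\end{theorem}

The proof in \cite{Eb} quotes the field case and combines it with a three-part lemma on extending multilinear maps. Most of the difficulty lies in the quoted result. Here we prove both theorems from scratch, in three steps.
\begin{enumerate}
  \item A biased form over $\F_p$ has no large diagonal restriction. Taking a maximal one shows that the form vanishes on the common zeros of a few forms of lower degree (Lemma~\ref{lem:diagonal}).
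  \item These forms can be removed one at a time, by a multilinear version of Gaussian elimination (Lemma~\ref{lem:pivot}). This proves Theorem~\ref{thm:field}.
  \item Lifting coefficients from $\F_p$ to $\Z/q\Z$ lets us divide the exponent of $\phi$ by a prime. Repeating this proves Theorem~\ref{thm:main}.
\end{enumerate}
No regularization, equidistribution theorem, algebraic geometry or extension lemma is needed, and there is no induction on $k$.

The closest earlier argument is that of Mili\'cevi\'c \cite{Mil}, and the plan of first finding a variety on which the form vanishes and then removing its equations is his. In \cite{Mil} the two stages belong to a joint induction on five statements, and removing an equation requires a quasirandomness hypothesis and a connectivity theorem. The new point here is that Lemma~\ref{lem:pivot} requires neither. Its ingredients have precedents. Refining a variety by partially evaluating its equations at a point is a device of Chen and Ye (see \cite[\S2.2]{CY}). Auxiliary points with vanishing mixed values are used by Gowers and Mili\'cevi\'c \cite{GM}, and a different kind of pivoting for tensors is developed in \cite{MZ2}. In the first step, growing a diagonal by solving equations of lower degree is an idea going back to Brauer \cite{Br}, and the bound on the bias of a diagonal is due to Lovett \cite{Lov}.

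\section{Elementary properties of bias}

The three lemmas in this section are versions of facts in \cite{Lov} and \cite[\S2]{Eb}. We derive each directly from one standard formula. Let $\phi : A_{[k]} \to \torus$ be multilinear and fix $i \in [k]$. A nontrivial character has mean zero, so averaging over $x_i$ first gives
\begin{equation}\label{eq:kernel}
  \bias(\phi) = \Prob_{x_{[k] \setminus \{i\}}} \bigl( \phi(x) = 0 \text{ for all } x_i \in A_i \bigr).
\end{equation}

\begin{lemma}\label{lem:pullback}
If $h_i : A_i' \to A_i$ are homomorphisms of finite abelian groups, then $\phi(h_1(x_1), \dots, h_k(x_k))$ has bias at least $\bias(\phi)$.
\end{lemma}

\begin{proof}
Substitute the $h_i$ one at a time. Substituting $h_i$ can only enlarge the event in \eqref{eq:kernel} for that value of $i$.
\end{proof}

\begin{lemma}\label{lem:perturb}
If $\rho$ factors through $m_q$, then $\bias(\phi - \rho) \geq \bias(\phi)/q$.
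\end{lemma}

\begin{proof}
Write $\rho = m_q(\alpha(x_I), \beta(x_{I^c}))$, choose $j \in I$ and $i \in I^c$, and fix all variables except $x_i$ and $x_j$. The elements $x_j$ such that $\phi(x) = 0$ for all $x_i$ form a subgroup $H$ of $A_j$. The map $x_j \mapsto \alpha(x_I)$ is a homomorphism to $\Z/q\Z$, so it vanishes on at least $|H|/q$ elements of $H$. For these elements $(\phi - \rho)(x) = 0$ for all $x_i$. Now average over the fixed variables and use \eqref{eq:kernel}.
\end{proof}

\begin{lemma}\label{lem:exponent}
If $\bias(\phi) \geq \eps > 0$, then $N\phi = 0$, where $N$ is the least common multiple of the positive integers up to $(k/\eps)^{k-1}$.
\end{lemma}

\begin{proof}
Integer multiples of values of $\phi$ are again values of $\phi$. It therefore suffices to show that if a value $\phi(a)$ has prime-power order $q = p^n$, then $q \leq (k/\eps)^{k-1}$. Let $L = |A_{[k]}|$, a multiple of $q$, and apply Lemma~\ref{lem:pullback} to the maps $\Z/L\Z \to A_i$ given by $t_i \mapsto t_i a_i$. Together with \eqref{eq:kernel} this gives
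\[
  \eps \leq \bias\bigl(t_1 \cdots t_k \, \phi(a)\bigr) = \Prob(q \mid t_1 \cdots t_{k-1}) \leq k q^{-1/(k-1)}.
\]
The last inequality holds because $q \mid t_1 \cdots t_{k-1}$ forces one of the factors to be divisible by $p^{\lceil n/(k-1) \rceil}$.
\end{proof}

\section{The field case}

In this section $f : V_{[k]} \to \F_p$ is multilinear. By a \emph{form} we mean a multilinear map $\alpha : V_I \to \F_p$ with $\emptyset \neq I \subseteq [k]$, which we also view as a function on $V_{[k]}$. We call $I$ its \emph{support} and $|I|$ its \emph{degree}. For a set $S$ of forms, let
\[
  Z(S) = \{x \in V_{[k]} : \alpha(x) = 0 \text{ for all } \alpha \in S\}.
\]
This set is closed under multiplying any one coordinate by a scalar.

A \emph{slice} of $\alpha$ is a form obtained by fixing at least one, but not all, of the variables in its support. Thus slices have smaller degree than $\alpha$. If the fixed values are the corresponding coordinates of a point $a \in V_{[k]}$, we speak of a slice \emph{at $a$}.

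\begin{lemma}\label{lem:diagonal}
If $\bias(f) \geq \eps > 0$, then $f$ vanishes on $Z(S)$ for some set $S$ of at most $(1 + 2^{k-1} \log \eps^{-1})^k$ forms of degree less than $k$.
\end{lemma}

\begin{proof}
Call a sequence of points $u^1, \dots, u^r \in V_{[k]}$ \emph{diagonal} if
\[
  f(u_1^{j_1}, \dots, u_k^{j_k}) =
  \begin{cases}
    1 & \text{if } j_1 = \cdots = j_k, \\
    0 & \text{otherwise.}
  \end{cases}
\]
Given such a sequence, the substitution $x_i = \sum_{j=1}^r t_{ij} u_i^j$ turns $f$ into $\sum_{j=1}^r t_{1j} \cdots t_{kj}$. By Lemma~\ref{lem:pullback} and \eqref{eq:kernel},
\[
  \eps \leq \bigl(1 - (1 - 1/p)^{k-1}\bigr)^r \leq (1 - 2^{1-k})^r,
\]
so $r \leq 2^{k-1} \log \eps^{-1}$.

Take a diagonal sequence of maximal length $r \geq 0$. Let $S$ consist of the slices of $f$ in which each fixed variable $x_i$ takes one of the values $u_i^1, \dots, u_i^r$, so that $|S| \leq (r+1)^k$. If some $x \in Z(S)$ had $f(x) \neq 0$, we could rescale $x_1$ to get $f(x) = 1$, and then $u^1, \dots, u^r, x$ would be a longer diagonal sequence.
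\end{proof}

The next lemma is the heart of the proof. When $\alpha$ has degree one, the point $y$ constructed below is the projection of $x$ onto the kernel of $\alpha$ along $a$, as in Gaussian elimination.

\begin{lemma}\label{lem:pivot}
Let $S$ be a set of forms and $\alpha$ a form with support $I \neq [k]$, and suppose that $f$ vanishes on $Z(S \cup \{\alpha\})$. Let $a \in Z(S)$ satisfy $\alpha(a) = 1$, and let $S_a$ be the set of all slices at $a$ of members of $S \cup \{\alpha\}$. Then
\[
  f(x) = \alpha(x_I) \, f(a_I, x_{I^c}) \qquad \text{for all } x \in Z(S \cup S_a).
\]
\end{lemma}

\begin{proof}
Fix $x \in Z(S \cup S_a)$. For $K \subseteq I$ let $x^K = (a_K, x_{K^c})$ be the point obtained from $x$ by taking the coordinates in $K$ from $a$.

If $\beta \in S$, then $\beta(x^K)$ is either $\beta(x)$, or $\beta(a)$, or the value at $x$ of a slice of $\beta$ at $a$. All of these are zero, so $x^K \in Z(S)$ for every $K \subseteq I$. If $\emptyset \neq K \neq I$, then $\alpha(x^K)$ is the value at $x$ of a slice of $\alpha$ at $a$, so it is zero as well. By the hypothesis on $f$ we conclude that
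\begin{equation}\label{eq:mixed}
  \alpha(x^K) = f(x^K) = 0 \qquad (\emptyset \neq K \subsetneq I).
\end{equation}

Now choose $j \in I$ and define $y \in V_{[k]}$ by
\[
  y_j = x_j - \alpha(x) a_j, \qquad y_i = x_i + a_i \quad (i \in I \setminus \{j\}), \qquad y_i = x_i \quad (i \notin I).
\]
For $\beta \in S$, multilinearity expresses $\beta(y)$ as a linear combination of the values $\beta(x^K)$, so $y \in Z(S)$. In the corresponding expansions of $\alpha(y)$ and $f(y)$, only the terms $K = \emptyset$ and $K = I$ survive, by \eqref{eq:mixed}. Hence
\[
  \alpha(y) = \alpha(x) - \alpha(x)\alpha(a) = 0, \qquad f(y) = f(x) - \alpha(x) f(x^I).
\]
The first equation puts $y$ in $Z(S \cup \{\alpha\})$. Therefore $f(y) = 0$, and the second equation is the required identity.
\end{proof}

\begin{corollary}\label{cor:nullstellensatz}
Define polynomials by $P_0 = 0$ and $P_d(m) = m + P_{d-1}(m(m+1)^d)$. Let $0 \leq d < k$. If $f$ vanishes on $Z(T)$ for a set $T$ of at most $m$ forms of degree at most $d$, then $\PR(f) \leq P_d(m)$.
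\end{corollary}

\begin{proof}
We use induction on $d$. If $d = 0$, then $T$ is empty and $f = 0$.

Let $d \geq 1$, and suppose $T$ contains a form $\alpha$ of degree $d$, with support $I$. Put $S = T \setminus \{\alpha\}$. If $\alpha$ vanishes on $Z(S)$, replace $T$ by $S$. Otherwise, by rescaling a coordinate, we find a \emph{pivot} $a \in Z(S)$ with $\alpha(a) = 1$, and we replace
\[
  T \text{ by } S \cup S_a, \qquad f \text{ by } f - \alpha(x_I) f(a_I, x_{I^c}).
\]
In both cases the new $f$ vanishes on the new $Z(T)$, in the second case by Lemma~\ref{lem:pivot}. We have removed one form of degree $d$, added only forms of smaller degree, and subtracted at most one product from $f$.

After at most $m$ such steps we reach a form $f'$ with $\PR(f - f') \leq m$ that vanishes on $Z(T')$, where all members of $T'$ have degree less than $d$. Each member of $T'$ arises from one of the original forms by either leaving each variable free or setting it to the corresponding coordinate of one of at most $m$ pivots. Thus $|T'| \leq m(m+1)^d$, and the induction hypothesis applies to $f'$.
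\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:field}]
Apply Corollary~\ref{cor:nullstellensatz}, with $d = k-1$, to the set of forms given by Lemma~\ref{lem:diagonal}.
\end{proof}

\section{The structure theorem}

It remains to pass from prime fields to abelian groups.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove the following by induction on $N$, for all $\eps > 0$ simultaneously.
\begin{quote}
If $\bias(\phi) \geq \eps$ and $N\phi = 0$, then $\phi$ is a sum of $O_{\eps,k,N}(1)$ maps, each factoring through $m_q$ for some prime power $q$ dividing $N$.
\end{quote}
This suffices, because the integer $N$ in Lemma~\ref{lem:exponent} depends only on $\eps$ and $k$, and every prime power dividing it is at most $(k/\eps)^{k-1}$.

If $N = 1$ then $\phi = 0$. Otherwise let $p$ be a prime dividing $N$, let $q$ be the largest power of $p$ dividing $N$, and put $M = N/p$. Passing to the quotients $A_i/NA_i$ does not change the bias, and a decomposition on the quotients pulls back, so we may assume $NA_i = 0$. Decompose $A_i$ into cyclic groups of prime-power order and collect those of order $q$. The remaining orders divide $M$, so
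\[
  A_i = (\Z/q\Z)^{d_i} \oplus B_i, \qquad M B_i = 0.
\]
For $x_i \in A_i$, let $\bar x_i \in \F_p^{d_i}$ be the reduction modulo $p$ of its first component.

The map $M\phi$ is killed by $p$, and it vanishes whenever some $x_i$ lies in $pA_i + B_i$, which is the kernel of $x_i \mapsto \bar x_i$. Hence there is a multilinear form $f$ over $\F_p$ such that
\[
  M\phi(x) = f(\bar x)/p \pmod 1.
\]
Since $M\phi(x) = \phi(Mx_1, x_2, \dots, x_k)$, Lemma~\ref{lem:pullback} gives $\bias(f) = \bias(M\phi) \geq \eps$. As $N/q$ is invertible modulo $p$, Theorem~\ref{thm:field} allows us to write
\[
  f = \frac{N}{q} \sum_{j=1}^r \alpha_j \beta_j, \qquad r = O_{\eps,k}(1),
\]
where $\alpha_j$ and $\beta_j$ are forms with complementary supports.

Write each $\alpha_j$ and $\beta_j$ as a multilinear polynomial in the coordinates, and lift its coefficients arbitrarily to $\Z/q\Z$. Evaluating these polynomials on the components $(\Z/q\Z)^{d_i}$ gives multilinear maps $\tilde\alpha_j$ and $\tilde\beta_j$ with values in $\Z/q\Z$, which reduce modulo $p$ to $\alpha_j(\bar x)$ and $\beta_j(\bar x)$. Put $\rho = \sum_{j=1}^r m_q(\tilde\alpha_j, \tilde\beta_j)$. Then, modulo $1$,
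\[
  M\rho(x) = \frac{N}{q} \sum_{j=1}^r \frac{\alpha_j(\bar x)\beta_j(\bar x)}{p} = \frac{f(\bar x)}{p} = M\phi(x).
\]
So $M(\phi - \rho) = 0$, while $r$ applications of Lemma~\ref{lem:perturb} give $\bias(\phi - \rho) \geq \eps N^{-r}$. The induction hypothesis decomposes $\phi - \rho$ into $O_{\eps,k,N}(1)$ maps of the required kind, and adding the $r$ terms of $\rho$ completes the proof.
\end{proof}

\end{document}
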